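# A short proof of Rosati's theorem on Lyapunov exponents in a slow environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the parabolic Anderson model on the circle, with a centered potential that is resampled independently every $\tau$ units of time. Rosati showed that its Lyapunov exponent $\lambda(\tau)$ is continuous and positive, and studied its asymptotics as $\tau\to0$ and $\tau\to\infty$, both for regular potentials and for spatial white noise. We give a short, elementary proof of both of his main theorems, under weaker hypotheses. It uses no invariant measure, stochastic control or paracontrolled calculus. We also correct the white-noise constant: $\lambda(\tau)/\sqrt\tau$ tends to $2/(3\sqrt{\pi\kappa})$, not to $\sqrt{\pi/\kappa}$.

## 1. Introduction

Let $\mathbb T=\mathbb R/\mathbb Z$ and $\kappa,\tau>0$. Let $\xi_1,\xi_2,\dots$ be independent copies of a real random potential $\xi$ in the Sobolev space $H^{-1}=H^{-1}(\mathbb T)$. We study
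$$
\partial_tu=\kappa\Delta u+\xi_i\,u\quad\text{for }(i-1)\tau\le t<i\tau,\qquad u(0)=u_0,
$$
where $u_0\in L^1(\mathbb T)$ is nonnegative and nonzero. As in [FN, R], the operator $\kappa\Delta+\xi$ is defined by its quadratic form. We write $\zeta(\xi)$ for its largest eigenvalue and $\mathbf E$ for expectation over the potentials.

**Theorem.** *Assume that $\mathbf E\|\xi\|_{H^{-1}}^4<\infty$, that $\mathbf E\xi=0$, and that with positive probability $\xi$ is not a constant function.*

**(a)** *The limit $\lambda(\tau)=\lim_{t\to\infty}t^{-1}\log\int_{\mathbb T}u(t,x)\,dx$ exists almost surely. It is finite, deterministic, independent of $u_0$, and continuous in $\tau\in(0,\infty)$.*

**(b)** *$\lambda(\tau)>0$ for every $\tau>0$.*

**(c)** *As $\tau\to\infty$, $\lambda(\tau)\to\mathbf E\zeta(\xi)\in(0,\infty)$. More precisely,*
$$
0\le \mathbf E\zeta(\xi)-\lambda(\tau)\le\frac1{2\tau}\sqrt{\mathbf E\zeta(\xi)/\kappa}.
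$$

**(d)** *If $\xi$ is a measurable random function with $\mathbf Ee^{a\|\xi\|_\infty}<\infty$ for some $a>0$, then*
$$
\lim_{\tau\to0}\frac{\lambda(\tau)}\tau=\frac14\int_{\mathbb T}\int_{\mathbb T}\mathbf E|\xi(x)-\xi(y)|^2\,dx\,dy .
$$

**(e)** *If $\xi$ is spatial white noise, then as $\tau\to0$,*
$$
\lambda(\tau)=\frac{2}{3\sqrt{\pi\kappa}}\sqrt\tau+O(\tau^{2/3}).
$$

White noise satisfies the standing assumptions, since it is Gaussian and $\mathbf E\|\xi\|_{H^{-1}}^2=\sum_k(1+4\pi^2k^2)^{-1}<\infty$.

### Previous results

The two main theorems of Rosati [R] treat two classes of noise. One is white noise. The other consists of centered, nontrivial random functions with $\mathbf Ee^{a\|\xi\|_\infty^2}<\infty$ that either are piecewise constant on fixed intervals or have an integrable Hölder norm.

The Theorem contains both results, with two corrections to the statements in the arXiv version of [R]. The large-$\tau$ limit is printed there with $\Delta$ in place of $\kappa\Delta$. The constant in (e) is given there as $\sqrt{\pi/\kappa}$; Section 5 explains the discrepancy.

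The proof in [R] is the only one I know. It constructs the invariant measure of the profile $u/\int u$ by Birkhoff contraction, bounds its moments uniformly in $\tau$, and expands the Furstenberg formula. For white noise this requires paracontrolled calculus and quantitative heat kernel bounds. Positivity comes from the Boué–Dupuis formula and a perturbative analysis of a second invariant measure.

Related results include lower bounds by the time-averaged equation for parabolic equations with regular coefficients [HSV, MS], and fast and slow asymptotics for finite cooperative systems [BLSS, MSS].

### What is new

The contribution is the proof, which needs no information on the law of the profile. We bound $\lambda$ between the smallest and largest expected growth rates over a block of $n$ periods, taken over all *deterministic* initial profiles.

- With $n=2$, Jensen's inequality gives positivity.
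- For small $\tau$, we choose a block long enough for the heat flow to forget the initial profile, but short enough for the accumulated potential to be small. One Taylor expansion then gives both (d) and (e).

As by-products, (a)–(c) hold for general $H^{-1}$ noise, and (d) needs neither spatial regularity nor Gaussian tails.

Some ingredients are borrowed. For matrices, the block bounds appear in [PJ, Section 2], and supermultiplicative lower bounds in [Ke]. The comparison with the principal eigenfunction in (c) is Rosati's idea, shortened here by the classical device of testing the equation with the reciprocal of a positive solution. The moment bound in (e) is Khasminskii's argument [Kh].

Beyond elementary inequalities, we use textbook spectral theory, the Feynman–Kac formula for bounded potentials, and the following form of Kingman's theorem [Ki].

> Let $Y_n$ be integrable functions of an i.i.d. sequence with shift $\vartheta$. If $Y_{m+n}\le Y_m+Y_n\circ\vartheta^m$ and $\gamma=\inf_n\mathbf EY_n/n>-\infty$, then $Y_n/n\to\gamma$ almost surely and in $L^1$.

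**Notation.** Let $P_t=e^{t\kappa\Delta}$, with kernel $p_t>0$. Let $\mathcal P$ be the set of probability densities on $\mathbb T$. Brownian motion on $\mathbb T$ with generator $\kappa\Delta$ is denoted by $B$. We write $E_x$ or $E_z$ for expectation over $B$ alone, started from $x\in\mathbb T$ or with initial density $z\in\mathcal P$. For $V\in H^{-1}$ put $\bar V=\langle V,1\rangle$. The constants $c,C$ depend only on $\kappa$.

## 2. A single potential

We first recall the construction of the semigroup. Let $V\in H^{-1}$. The inequality
$$
\|f\|_\infty^2\le2\|f\|_2\|f\|_{H^1}\tag{1}
$$
and Young's inequality give
$$
|\langle V,f^2\rangle|\le2\|V\|_{H^{-1}}\|f\|_\infty\|f\|_{H^1}\le\tfrac\kappa2\|f\|_{H^1}^2+C\|V\|_{H^{-1}}^4\|f\|_2^2 .
$$
So the form $q_V(f,g)=-\kappa\langle f',g'\rangle+\langle V,fg\rangle$ on $H^1$ satisfies
$$
m\|f\|_2^2-q_V(f,f)\ge\tfrac\kappa2\|f\|_{H^1}^2\qquad\text{for }m\ge\kappa+C\|V\|_{H^{-1}}^4 .\tag{2}
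$$
It therefore defines a self-adjoint operator $L_V=\kappa\Delta+V$ with compact resolvent. The top eigenvalue $\zeta(V)=\max_{\|f\|_2=1}q_V(f,f)$ satisfies
$$
\bar V\le\zeta(V)\le\kappa+C\|V\|_{H^{-1}}^4 .\tag{3}
$$

Put $S_t^V=e^{tL_V}$. Then
$$
(t,V)\mapsto S_t^V\in\mathcal L\big(L^2,C(\mathbb T)\big)\quad\text{is norm continuous on }(0,\infty)\times H^{-1}.\tag{4}
$$
Indeed, for $V$ in a bounded set and $m$ large, (2) shows that $m-L_V:H^1\to H^{-1}$ is an isomorphism. It depends continuously on $V$, hence so does the resolvent. By the functional calculus, $S_t^V\in\mathcal L(L^2)$ is norm continuous in $(t,V)$. By (2) and the spectral theorem, $S_t^V:L^2\to H^1$ is bounded locally uniformly in $(t,V)$. Now (1) gives (4).

By duality, $S_t^V=S_{t/2}^VS_{t/2}^V$ also extends to a bounded map $L^1\to C(\mathbb T)$. Finally, put $I_tV=\int_0^tP_sV\,ds$. Fourier series show that $I_t:H^{-1}\to H^1$ is bounded.

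**Lemma.** *Let $V\in H^{-1}$ and $t>0$.*

1. *There are $\alpha,\beta\in(0,\infty)$, depending on $t$ and $V$, such that $\alpha\int f\le S_t^Vf\le\beta\int f$ for all $0\le f\in L^1$.*
2. *$\log S_t^Vf\ge P_t\log f+I_tV$ for all continuous $f>0$.*
3. *$|\log S_t^V1-t\zeta(V)|\le\mu(V):=\frac12\sqrt{(\zeta(V)-\bar V)/\kappa}$.*
4. *$\int\log S_t^V1\ge t\bar V$, with strict inequality if $V$ is not constant.*

*Proof.* For bounded $V$ we have the Feynman–Kac formula
$$
S_t^Vf(x)=E_x\Big[e^{\int_0^tV(B_s)ds}f(B_t)\Big].
$$
For continuous $f>0$, the Jensen and Cauchy–Schwarz inequalities give
$$
S_t^Vf\ge\exp(P_t\log f+I_tV),\qquad (P_tf)^2\le(S_t^Vf)(S_t^{-V}f).
$$
Both extend to all $V\in H^{-1}$ by (4) and density. The first is part 2.

The upper bound in part 1 is the boundedness of $S_t^V:L^1\to C(\mathbb T)$. The lower bound follows from the second inequality, the upper bound for $-V$, and $P_tf\ge(\min p_t)\int f$. It extends to all $0\le f\in L^1$ by density.

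Parts 3 and 4 follow from one identity. For strictly positive $f$ in the domain of $L_V$,
$$
\int\frac{L_Vf}{f}=q_V(f,1/f)=\bar V+\kappa\|(\log f)'\|_2^2 .\tag{5}
$$

Let $\psi$ maximize $q_V(f,f)$ on the unit sphere of $L^2$. Replacing $\psi$ by $|\psi|$, we may assume $\psi\ge0$. Then $S_t^V\psi=e^{t\zeta(V)}\psi$, so $\psi>0$ by part 1. Since we are on a circle, (5) gives
$$
\log\frac{\max\psi}{\min\psi}\le\frac12\int|(\log\psi)'|\le\frac12\|(\log\psi)'\|_2=\mu(V).
$$
Applying $S_t^V$ to $\psi/\max\psi\le1\le\psi/\min\psi$ proves part 3.

Next apply (5) to $f_s=S_s^V1$ and integrate in $s$. As $s\to0$, we have $f_s\to1$ in $L^2$, and $f_s$ stays bounded away from zero by part 3. Hence
$$
\int\log f_t=t\bar V+\kappa\int_0^t\|(\log f_s)'\|_2^2\,ds .
$$
If the last integral vanishes, then $f_s$ is constant for some $s>0$. So $1$ is an eigenfunction of $S_s^V$, and hence of $L_V$. Since $q_V(1,g)=\langle V,g\rangle$, this means that $V$ is constant. ∎

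## 3. Proof of (a), (b) and (c)

Write
$$
A_i=S_\tau^{\xi_i},\qquad \zeta_i=\zeta(\xi_i),\qquad\mu_i=\mu(\xi_i),\qquad U_n=A_1A_2\cdots A_n1 .
$$
By (3), $\zeta_i$ and $\mu_i$ are integrable. Since the $A_i$ preserve order, Lemma 3 gives
$$
\Big|\log U_n-\tau\sum_{i=1}^n\zeta_i\Big|\le\sum_{i=1}^n\mu_i .\tag{6}
$$
(Here and below, "Lemma $j$" means part $j$ of the Lemma.) By self-adjointness, for $0\le s\le\tau$,
$$
\int u(n\tau+s)=\big\langle u_0,\;A_1\cdots A_nS_s^{\xi_{n+1}}1\big\rangle .\tag{7}
$$

**Existence.** We have $U_{m+n}=A_1\cdots A_m(U_n\circ\vartheta^m)$. So $\log\max U_n$ and $-\log\min U_n$ are subadditive, and by (6) Kingman's theorem applies to both. By Lemma 1 for $A_1$, the ratio $\max U_n/\min U_n$ is bounded by a finite random variable that does not depend on $n$. Thus $n^{-1}\log\max U_n$ and $n^{-1}\log\min U_n$ have the same limit, almost surely and in $L^1$. Call it $\tau\lambda(\tau)$. Then
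$$
\tau\lambda(\tau)=\inf_n\frac1n\mathbf E\log\max U_n=\sup_n\frac1n\mathbf E\log\min U_n .\tag{8}
$$

By (7) and Lemma 3, $\log\int u(n\tau+s)$ differs from $\log\langle u_0,U_n\rangle$ by at most $\tau|\zeta_{n+1}|+\mu_{n+1}$. This is $o(n)$ almost surely, by integrability. Also $\langle u_0,U_n\rangle/\int u_0$ lies between $\min U_n$ and $\max U_n$. Hence the limit in (a) exists and equals $\lambda(\tau)$ for every $u_0$.

**Continuity.** Each expectation in (8) is continuous in $\tau$, by (4), (6) and dominated convergence. So $\tau\lambda(\tau)$ is both an infimum and a supremum of continuous functions, and is therefore continuous. This proves (a). ∎

Let $\lambda_\varepsilon$ be the exponent for the smoothed noise $P_\varepsilon\xi$. We have $P_\varepsilon\xi\to\xi$ in $H^{-1}$ and $\|P_\varepsilon\xi\|_{H^{-1}}\le\|\xi\|_{H^{-1}}$. The same argument, with domination supplied by (3) and (6), gives
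$$
\lim_{\varepsilon\to0}\lambda_\varepsilon(\tau)=\lambda(\tau).\tag{9}
$$

**The block bounds.** For $z\in\mathcal P$ put $F_n(z)=\mathbf E\log\langle z,U_n\rangle$. Then for every $n\ge1$,
$$
\boxed{\ \inf_{z\in\mathcal P}F_n(z)\le n\tau\lambda(\tau)\le\sup_{z\in\mathcal P}F_n(z).\ }\tag{10}
$$
To see this, take $u_0=1$ and set $M_k=\int u(kn\tau)$ and $z_k=u(kn\tau)/M_k$. Then
$$
M_{k+1}/M_k=\langle z_k,A_{kn+1}\cdots A_{kn+n}1\rangle,
$$
and $z_k$ is independent of the operators in this product. So $\mathbf E\log M_{k+1}-\mathbf E\log M_k=\mathbf EF_n(z_k)$. Now average over $k$ and use $k^{-1}\mathbf E\log M_k\to n\tau\lambda(\tau)$.

**Proof of (b).** Let $g(x)=\mathbf E\log(A_11)(x)$. Since $\xi$ is centered, Lemma 2 gives $g\ge0$ and Lemma 4 gives $\int g>0$. By Jensen's inequality and Lemma 2, for every $z\in\mathcal P$,
$$
F_2(z)\ge\big\langle z,\mathbf E\log A_1(A_21)\big\rangle\ge\langle z,P_\tau g\rangle\ge(\min p_\tau)\int g>0 .
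$$
This bound does not depend on $z$, so (10) gives $\lambda(\tau)>0$. ∎

**Proof of (c).** By (6), $\lambda(\tau)\ge\mathbf E\zeta_1-\mathbf E\mu_1/\tau$. By Jensen's inequality and $\mathbf E\bar\xi=0$, we have $\mathbf E\mu_1\le\frac12\sqrt{\mathbf E\zeta_1/\kappa}$. In the other direction,
$$
\min U_n\le\|U_n\|_2\le e^{\tau(\zeta_1+\dots+\zeta_n)},
$$
so $\lambda(\tau)\le\mathbf E\zeta_1$. In particular $\mathbf E\zeta_1>0$, by (b). ∎

## 4. Proof of (d) and (e)

Both follow from one estimate for potentials with bounded realizations. For such a potential define
$$
X=\int_0^\tau\xi(B_s)\,ds,\qquad R(s)=\mathbf E\big\langle\xi-\bar\xi,\;P_s(\xi-\bar\xi)\big\rangle .
$$

**Proposition.** *Let $\xi$ be as in the Theorem, with $\|\xi\|_\infty<\infty$ almost surely. Suppose that $\tau\le1$ and $\sigma>0$ satisfy*
$$
\sup_x\mathbf EE_x\cosh(X/\sigma)\le2,\qquad r:=\sigma^2/\tau\le10^{-3}.\tag{11}
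$$
*Then*
$$
\Big|\lambda(\tau)-\int_0^\tau\Big(1-\frac s\tau\Big)R(s)\,ds\Big|\le Cr^{4/3}.
$$

*Proof.* Take $n=\lceil r^{-1/3}/\tau\rceil$ and $h=\sigma\sqrt n$. Then
$$
r^{-1/3}\le n\tau\le2r^{-1/3},\qquad h^2=rn\tau\le2r^{2/3}\le\tfrac1{16}.
$$
Fix $z\in\mathcal P$ and put
$$
X_i=\int_{(i-1)\tau}^{i\tau}\xi_i(B_s)\,ds,\qquad Y=\frac{X_1+\dots+X_n}{h}.
$$
By the Feynman–Kac formula, $F_n(z)=\mathbf E\log E_ze^{hY}$.

*Step 1: $Y$ is of order one.* For $|\theta|\le1$ and real $y$, the exponential series gives $e^{\theta y}\le1+\theta y+2\theta^2\cosh y$. Since $\mathbf EE_xX=0$, (11) yields
$$
\sup_x\mathbf EE_xe^{\theta X/\sigma}\le1+4\theta^2 .
$$
Take $\theta=\pm n^{-1/2}$. The independence of the $\xi_i$ and the Markov property of $B$ give $\mathbf EE_ze^{\pm Y}\le(1+4/n)^n$. Hence
$$
\mathbf EE_ze^{|Y|}\le2e^4 .\tag{12}
$$

*Step 2: Taylor expansion.* Fix the potentials and let $K(t)=\log E_ze^{tY}$. Then $K'''(t)$ is the third central moment of $Y$ under the law tilted by $e^{tY}$. For $0\le t\le\frac14$, Jensen's inequality gives $1/E_ze^{tY}\le E_ze^{|Y|/4}$, and so
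$$
|K'''(t)|\le8\,\frac{E_z\big[|Y|^3e^{tY}\big]}{E_ze^{tY}}\le C\big(E_ze^{|Y|/2}\big)^2\le CE_ze^{|Y|}.
$$
Expand $K(h)$ to second order at $0$ and average over the potentials. The linear term has mean zero. By (12),
$$
\Big|F_n(z)-\tfrac12\mathbf E\operatorname{Var}_z(X_1+\dots+X_n)\Big|\le Ch^3\le Cr,\tag{13}
$$
where $\operatorname{Var}_z$ is the variance over $B$ alone.

*Step 3: the variance forgets $z$.* For $i\ne j$, the covariance $\operatorname{Cov}_z(X_i,X_j)$ is bilinear in the independent centered potentials $\xi_i,\xi_j$, so it has mean zero. Put $v(z)=\mathbf E\operatorname{Var}_zX$. Since $B_{i\tau}$ has density $P_{i\tau}z$,
$$
\mathbf E\operatorname{Var}_z(X_1+\dots+X_n)=\sum_{i=0}^{n-1}v(P_{i\tau}z).\tag{14}
$$
We can write
$$
v(z)=\frac12\iint z(x)z(y)\;\mathbf E\big[E_xX^2-2E_xX\,E_yX+E_yX^2\big]\,dx\,dy .
$$
By (11), $\mathbf EE_xX^2\le2\sigma^2$, so the expectation in the integrand lies in $[0,8\sigma^2]$. Hence $|v(z)-v(1)|\le8\sigma^2\|z-1\|_1$.

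The heat flow on $\mathbb T$ satisfies $\|P_tz-1\|_1\le Ce^{-ct}$, uniformly in $z\in\mathcal P$. Therefore
$$
\Big|\sum_{i=0}^{n-1}v(P_{i\tau}z)-nv(1)\Big|\le C\sigma^2\sum_{i\ge0}e^{-ci\tau}\le\frac{C\sigma^2}\tau=Cr .\tag{15}
$$

*Conclusion.* By (13)–(15), $|F_n(z)-\frac n2v(1)|\le Cr$ for every $z\in\mathcal P$. So (10) gives
$$
\Big|\lambda(\tau)-\frac{v(1)}{2\tau}\Big|\le\frac{Cr}{n\tau}\le Cr^{4/3}.
$$
Finally, $B$ is stationary when its initial density is $1$, so
$$
v(1)=\int_0^\tau\!\!\int_0^\tau R(|s-t|)\,ds\,dt=2\int_0^\tau(\tau-s)R(s)\,ds .\qquad∎
$$

**Proof of (d).** By dominated convergence there is $b>0$ with $\mathbf E\cosh(\|\xi\|_\infty/b)\le2$. Since $|X|\le\tau\|\xi\|_\infty$, condition (11) holds for small $\tau$ with $\sigma=b\tau$ and $r=b^2\tau$. The error in the Proposition is then $O(\tau^{4/3})$.

The function $R$ is continuous at $0$, by strong continuity of $P_s$ on $L^2$ and dominated convergence. Hence
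$$
\frac{\lambda(\tau)}\tau\longrightarrow\frac{R(0)}2=\frac12\mathbf E\|\xi-\bar\xi\|_2^2=\frac14\iint\mathbf E|\xi(x)-\xi(y)|^2\,dx\,dy .\qquad∎
$$

**Proof of (e).** We have
$$
p_s(0)=\frac1{\sqrt{4\pi\kappa s}}\sum_{j\in\mathbb Z}e^{-j^2/(4\kappa s)}=\frac1{\sqrt{4\pi\kappa s}}+O(1),\tag{16}
$$
and so
$$
G:=\int_0^\tau p_s(0)\,ds=\sqrt{\frac\tau{\pi\kappa}}+O(\tau).
$$

We apply the Proposition to $P_\varepsilon\xi$. This is a smooth centered Gaussian field with covariance $p_{2\varepsilon}(x-y)$, for which $R(s)=p_{s+2\varepsilon}(0)-1$. Given $B$, the variable $X$ is centered Gaussian with variance
$$
W=2\int_0^\tau\ell_s\,ds,\qquad\text{where}\quad\ell_s=\int_s^\tau p_{2\varepsilon}(B_t-B_s)\,dt .
$$

For every $y\in\mathbb T$ we have $E_y\,p_{2\varepsilon}(B_t)=p_{t+2\varepsilon}(y)\le p_t(0)$. Expand $\ell_s^k$, order the $k$ times, and use the Markov property. With $t_0=s$ this gives
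$$
E_x\ell_s^k\le k!\int_{s<t_1<\dots<t_k<\tau}\ \prod_{j=1}^kp_{t_j-t_{j-1}}(0)\,dt_1\cdots dt_k\le k!\,G^k .
$$
By Minkowski's inequality,
$$
E_xW^k\le k!\,(2\tau G)^k.\tag{17}
$$
Choosing $\sigma^2=2\tau G$, we obtain
$$
\mathbf EE_x\cosh(X/\sigma)=E_xe^{W/(2\sigma^2)}\le\sum_{k\ge0}2^{-k}=2 .
$$

Thus (11) holds for small $\tau$, with $r=2G=O(\sqrt\tau)$ independent of $\varepsilon$. The Proposition gives
$$
\Big|\lambda_\varepsilon(\tau)-\int_0^\tau\Big(1-\frac s\tau\Big)\big(p_{s+2\varepsilon}(0)-1\big)\,ds\Big|\le C\tau^{2/3}.
$$
Let $\varepsilon\to0$, using (9) and monotone convergence. By (16),
$$
\lambda(\tau)=\frac1{\sqrt{4\pi\kappa}}\int_0^\tau\Big(1-\frac s\tau\Big)\frac{ds}{\sqrt s}+O(\tau^{2/3})=\frac2{3\sqrt{\pi\kappa}}\sqrt\tau+O(\tau^{2/3}).
$$
This completes the proof of the Theorem. ∎

## 5. Remark on the white-noise constant

The value $\sqrt{\pi/\kappa}$ can be excluded without the Proposition. For small $\tau$, (10) with $n=1$, Jensen's inequality and (17) give
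$$
\tau\lambda_\varepsilon(\tau)\le\log\sup_xE_xe^{W/2}\le-\log(1-\tau G).
$$
Hence $\limsup_{\tau\to0}\lambda(\tau)/\sqrt\tau\le1/\sqrt{\pi\kappa}<\sqrt{\pi/\kappa}$.

The discrepancy comes from three numerical factors in [R].

1. In the last lemma of its Section 8, the symbol of $\kappa\Delta$ is taken to be $-\kappa k^2$. On $\mathbb R/\mathbb Z$ it is $-4\pi^2\kappa k^2$. This contributes a factor $1/(2\pi)$.
2. In the same proof, the factor $t^{-1/2}\int_0^t(t-s)^{-1/2}ds=2$ is omitted.
3. In its Section 3, the factor $\tau^{-3/2}\int_0^\tau\sqrt s\,ds=2/3$ is omitted.

Restoring them gives
$$
\sqrt{\frac\pi\kappa}\cdot\frac1{2\pi}\cdot2\cdot\frac23=\frac2{3\sqrt{\pi\kappa}},
$$
in agreement with (e).
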